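# The exact frontier to the learning of nonparametric hidden Markov models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Serial dependence makes a hidden Markov model (HMM) identifiable without parametric assumptions, but this dependence fades when the emission densities approach each other. We prove that learning then undergoes a phase transition. We compute the critical sample size, with its exact constant, for any number of states, any dimension and any Sobolev smoothness. Below it, a least favourable HMM is mutually contiguous with an i.i.d. sequence, and neither the emission densities nor the transition matrix can be learned. Above it, one polynomial-time procedure, which does not know the smoothness, detects the hidden chain and separates populations. When the smoothness is less than half the dimension, the transition matrix generically jumps at this point from unlearnable to learnable at the parametric rate. For two states and a uniform marginal we also compute the exact minimax risk through the whole transition.

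## 1. Introduction

### 1.1 Context and aim

A mixture of unknown densities cannot be unmixed from i.i.d. data. It can be when the labels form a Markov chain (Gassiat et al., 2016; Alexandrovich et al., 2016). All the information on the populations then comes from the serial dependence, so learning must break down when this dependence is weak.

Rau et al. (2021) observed an abrupt breakdown in simulations. Abraham, Gassiat and Naulet (2023, 2025) asked where the frontier between learnable and unlearnable models lies. For two states they found minimax rates, up to constants, in a region where learning is possible.

Our aim is to locate the frontier itself, for any number of states, and to describe what happens on crossing it.

### 1.2 Contributions

Let $(X_t)$ be a stationary Markov chain on $\{1,\dots,K\}$ with transition matrix $Q$ and invariant law $\pi>0$. Given the chain, the observations $Y_1,\dots,Y_n$ are independent, and $Y_t$ has density $f_{X_t}$ on the torus $[0,1]^d$. The parameter is $\theta=(Q,f_1,\dots,f_K)$.

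We write $\|\cdot\|$ for $L^2$, Euclidean and operator norms, and $\|\cdot\|_F$ for the Hilbert–Schmidt norm. For a fixed $L>1$, let $\Sigma(L)$ be the set of parameters such that

$$\max_k\|f_k\|_\infty\le L,\qquad \|Q^\ell-\mathbf 1\pi^\top\|_{L^2(\pi)\to L^2(\pi)}\le Le^{-\ell/L}\quad(\ell\ge1).\tag{1}$$

Put

$$\psi=\sum_k\pi_kf_k,\qquad u_k=f_k-\psi,\qquad G=(\langle u_k,u_l\rangle)_{k,l},\qquad \zeta=\max_{k,l}\|f_k-f_l\|.$$

Let $\mathcal V$ be the span of the $u_k$ and $\Pi_\theta$ the orthogonal projection onto it. A function $h$ has different means in some two populations exactly when $\Pi_\theta h\neq0$.

Two quantities determine the frontier.

*Roughness.* Let $(e_j)_{j\in\mathbb Z^d}$ be the real trigonometric basis and $|g|_s^2=\sum_j|2\pi j|^{2s}\langle g,e_j\rangle^2$. The roughness $\Omega_s(\theta)$ is the least $\Omega$ such that $|g|_s\le\Omega^s\|g\|$ on $\mathcal V$. We denote by $\Theta(Q,G,\psi,\Omega)$ the set of $\theta\in\Sigma(L)$ with the given $Q,G,\psi$ and with $\Omega_s(\theta)\le\Omega$.

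*Dependence.* For $\ell\ne0$, define the operator $\Gamma_\ell$ by $\langle g,\Gamma_\ell h\rangle=\operatorname{Cov}(g(Y_t),h(Y_{t+\ell}))$. Set

$$\kappa=\Big\|\sum_{\ell\ne0}\Gamma_\ell\otimes\Gamma_\ell\Big\|.$$

This number depends only on $(Q,G)$.

Let $\alpha=2s/d$, and let $c_d$ be the volume of the ball of radius $1/(2\pi)$ in $\mathbb R^d$. The critical sample size is

$$\boxed{\;n^*=\tau^*\,\frac{c_d\,\Omega^d\,\|\psi\|^2}{\kappa},\qquad \tau^*=\frac{(2\alpha+1)^{1+1/\alpha}}{2\alpha+2}.\;}\tag{2}$$

**Theorem 1 (Informal).** *Let $\zeta\to0$ and $\Omega\to\infty$ polynomially in $n$. Suppose that $K=2$, or that $Q$ and $G/\zeta^2$ are fixed with $\kappa>0$. Fix $\eta>0$.*

1. *If $n\le(1-\eta)n^*$, then in the minimax sense it is impossible to tell the data from an i.i.d. sequence with vanishing error, to find a function correlated with $\mathcal V$, or to estimate $Q$ consistently.*
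2. *If $n\ge(1+\eta)n^*$, a polynomial-time procedure which knows none of $s,\Omega,Q,G,\psi$ performs the first two tasks. If also $n\zeta^6\to\infty$, it estimates $Q$ at rate $(n\zeta^6)^{-1/2}$, for generic fixed $(Q,G/\zeta^2)$.*
3. *If $K=2$, $\psi=1$ and $n/n^*\to\tau/\tau^*$, the minimax risk for $f_1-f_2$ is $\zeta^2(1-m(\tau)+o(1))$. The function $m$ is given by (5), and it is positive exactly when $\tau>\tau^*$.*

For two states, let $\lambda$ be the second eigenvalue of $Q$ and $v=(f_1-f_2)/\zeta$. Then

$$\Gamma_\ell=\gamma_\ell\,v\otimes v,\qquad\gamma_\ell=\pi_1\pi_2\zeta^2\lambda^{|\ell|},\qquad\kappa=\sum_{\ell\neq0}\gamma_\ell^2 .\tag{3}$$

The Sobolev ball $|f_1-f_2|_s\le R$ corresponds to $\Omega=(R/\zeta)^{1/s}$, so

$$n^*=\tau^*c_d\,\|\psi\|^2\,\frac{1-\lambda^2}{2\lambda^2(\pi_1\pi_2)^2}\,\frac{R^{d/s}}{\zeta^{4+d/s}}.$$

Here $\lambda$ and $\pi_1\pi_2$ may vanish along with $\zeta$. The formula thus accounts for all three ways of approaching independence.

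When $s<d/2$ and $Q$ is fixed, $n^*\zeta^6\to\infty$. The transition for $Q$ is then all-or-nothing: the error is of constant order at $0.99\,n^*$ and polynomially small at $1.01\,n^*$.

### 1.3 Related work

For a fixed model, adaptive rates were obtained by De Castro et al. (2016) and Lehéricy (2018).

The closest work is Abraham et al. (2025), which treats $K=2$ and $d=1$. It identifies the search for a separating function as the key nonparametric step. For fixed $Q$, its Theorem 4 finds one when $n\gtrsim\zeta^{-4-1/s}+\zeta^{-2-2/s}$, while its lower bound for $Q$ only requires $n\gtrsim\zeta^{-6}$. Theorem 1 closes this polynomial gap, determines the constant and allows any $K$ and $d$.

On large alphabets, Huang et al. (2018) show that a symmetric two-state HMM needs a sample proportional to the alphabet size, and Sanders et al. (2020) study clustering in block Markov chains. The recent works of Pham et al. (2026) and Kaddouri and Ndaoud (2026) concern Gaussian emissions. We know of no earlier exact threshold for a nonparametric HMM.

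The transition is of the type known for spiked matrices (Baik et al., 2005; Perry et al., 2018) and block models (Massoulié, 2014; Mossel et al., 2015, 2018). Operators like the one defining $\kappa$ appear in multi-view spiked models (Rossetti and Reeves, 2023). We borrow several ideas from this literature:

- the conditional second moment method;
- self-avoiding walks evaluated by colour coding (Alon et al., 1995; Hopkins and Steurer, 2017; Ding et al., 2020);
- proving an estimator optimal by integrating its risk (Deshpande and Montanari, 2014).

The extremal problem behind $\tau^*$ is that of Ermakov (1990), and (4) is a variant of that of Pinsker (1980).

Here there is no matrix with independent entries, and the signal is an arbitrary point of an ellipsoid. The main new tools are Lemma 10 and Proposition 12, which control second moments for HMMs without losing a constant in the exponent.

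### 1.4 Organisation of the paper

Section 2 states the lower bounds. Section 3 constructs the estimators and states the upper bounds. Section 4 lists open questions. The proofs are in the appendices.

## 2. Lower bounds

Throughout, $K,d,s,L$ are fixed, and $Q,G,\Omega$ may depend on $n$. In this section $Q$ satisfies (1), and $G$ is any positive semidefinite matrix with $G\pi=0$. Note that $G$ determines $\zeta$.

**Theorem 2.** *Fix $\eta>0$ and a density $\psi$ with $\|\psi\|_\infty<L$ and $|\psi|_s<\infty$. Assume $\Omega\to\infty$, $\zeta^2\log\Omega\to0$, and either $K=2$ or $\zeta^6=o(\kappa)$. If $n\le(1-\eta)n^*$, then for large $n$ there is a prior on $\Theta(Q,G,\psi,\Omega)$ with the following properties.*

*(a) The marginal law $\bar P$ of the data and the law $P_0=\psi^{\otimes n}$ satisfy*
$$\chi^2(\bar P\,\|\,P_0)+\mathrm{KL}(P_0\,\|\,\bar P)=O(1).$$
*In particular they are mutually contiguous.*

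*(b) Every estimator $\hat h$ with $\|\hat h\|\le1$ satisfies $\mathbb E\|\Pi_\theta\hat h\|^2\to0$.*

Applying (b) to the direction of $\hat f-\psi$ gives $\mathbb E\|\hat f-f_k\|^2\ge(1-o(1))G_{kk}$ for every estimator $\hat f$. So no estimator of $f_k$ improves on the marginal density $\psi$.

Let $\mathrm d(Q,Q')$ be the Frobenius distance minimised over relabellings of the states.

**Corollary 3.** *Let $(Q,G)$ and $(Q',G')$ both satisfy the assumptions of Theorem 2 with the same $\psi$ and $\Omega$. Then, with the supremum over the union of the two classes,*
$$\liminf_n\ \inf_{\hat Q}\sup_\theta\ \mathbb P_\theta\big(\mathrm d(\hat Q,Q_\theta)\ge\tfrac12\mathrm d(Q,Q')\big)>0.$$

We next bound the risk beyond the frontier. For $x>0$ let

$$\mathcal R(x)=\min_{\mu_1,\mu_2\ge0}\Big\{\mu_1+\mu_2+\frac{E(\mu)}x\Big\},\qquad E(\mu)=\int_0^\infty\big(1-\sqrt{\mu_1+\mu_2z^\alpha}\big)_+^2\,dz.\tag{4}$$

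Define, with $\sup\emptyset=0$,

$$m(\tau)=\sup\{m\in(0,1):\ \mathcal R(\tau m)\le1-m\}.\tag{5}$$

Fixing $\mu_1=0$ in (4) gives Pinsker's risk in white noise. The extra multiplier accounts for the constraint $\|v\|=1$. The factor $m$ inside $\mathcal R$ is the price of using an imperfect separating function.

**Theorem 4.** *Let $K=2$ and $\psi=1$. Assume $\Omega\ge n^a$ for some $a>0$, $\zeta^2\log\Omega\to0$, and $n\kappa/(c_d\Omega^d)\to\tau\in(0,\infty)$. Then*
$$\liminf_n\ \inf_{\hat g}\sup_{\theta\in\Theta(Q,G,1,\Omega)}\zeta^{-2}\,\mathbb E_\theta\min_\pm\|\hat g\pm(f_1-f_2)\|^2\ \ge\ 1-m(\tau).$$
*Moreover, $m(\tau)>0$ if and only if $\tau>\tau^*$.*

## 3. Upper bounds

### 3.1 The estimation procedure

To reach the constant in (2), we combine all lags with matrix weights and all frequencies with smooth weights. This gives a random operator $H$ whose mean $B$ has low rank. We then estimate a high power of $B$ without bias, by multiplying copies of $H$ built from distinct blocks of data.

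*Sample splitting.* Let $l_n=\lceil\log n\rceil$, and let $\varepsilon>0$ be small in terms of $\eta$. Cut the sample into $\nu$ blocks of length $b=l_n^3$, with $\nu b\sim(1-\varepsilon)n$, and $K+2$ further stretches of length proportional to $n$. Leave gaps of length $l_n^2$ between all of these. On a stretch, $\hat\Gamma_\ell$ is defined for trigonometric polynomials by
$$\langle g,\hat\Gamma_\ell h\rangle=\operatorname{avg}_t g(Y_t)h(Y_{t+\ell})-\operatorname{avg}_tg(Y_t)\,\operatorname{avg}_th(Y_t).$$

*Frequency weights.* A *filter* is a finite-rank operator $We_j=w_je_j$ with $w_j=w_{-j}\in[0,1]$. Let $W_{s,\Lambda}$ be the filter with $w_j=(1-|2\pi j/\Lambda|^{2s})_+$. Let $\mathcal W$ collect these filters for $s$ and $\log\Lambda$ in $\{1/l_n,2/l_n,\dots,2l_n\}$.

*Lag weights.* Let $\mathcal J$ be the finite set specified in Appendix C.2. It depends only on $K,L,\eta$, and consists of finitely supported families $(J_\ell)_{\ell\neq0}$ of $K\times K$ matrices with $J_{-\ell}=J_\ell^\top$. For $t\neq t'$ in $\{1,\dots,b\}$, put $J_{tt'}=J_{t'-t}-\bar J$, where $\bar J$ is chosen so that $\sum_{t\ne t'}J_{tt'}=0$. This centring removes the unknown $\psi$.

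*The statistic.* Let $\phi(y)=\sum_jw_j^{1/2}e_j(y)e_j$. Block $i$, with observations $Y_{i,1},\dots,Y_{i,b}$, gives
$$H_i=\sum_{t\ne t'}J_{tt'}\otimes\phi(Y_{i,t})\phi(Y_{i,t'})^\top .$$

Let $\rho_0=1/(1+\eta/4)$, and let $N$ be the least even integer with $\rho_0^N\le n^{-2}$. Draw $\lceil e^Nl_n\rceil$ independent uniform colourings of the blocks with $N$ colours. For a sequence $\mathbf i$ of $N$ distinct blocks, let $\xi(\mathbf i)$ be the fraction of colourings giving them distinct colours, divided by $N!/N^N$. With $(\nu)_N=\nu!/(\nu-N)!$, set

$$U=\frac1{(\nu)_N}\sum_{\mathbf i}\xi(\mathbf i)\,H_{i_1}\cdots H_{i_N}.\tag{6}$$

This operator is symmetric. For each colouring, the sum takes $N2^N$ matrix products, by dynamic programming over sets of colours. Since $N=O(\log n)$, the cost is polynomial in $n$.

**Algorithm 1.** Every function added to the list $\mathcal H$ is normalised in $L^2$, and discarded if it is zero.

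1. For each $(W,J)\in\mathcal W\times\mathcal J$, compute $U$ and its $l_n$ eigenvectors of largest absolute eigenvalue. For each such eigenvector $(z_1,\dots,z_K)$, add the functions $W^{1/2}z_k$ to $\mathcal H$.
2. Repeat $K$ times, each time on a new stretch: add $W\hat\Gamma_\ell h$ to $\mathcal H$, for all current $h\in\mathcal H$, all $W\in\mathcal W$ and all $0<|\ell|\le K$.
3. On a new stretch, maximise $|\langle h,\hat\Gamma_\ell h'\rangle|$ over $h,h'\in\mathcal H$ and $0<|\ell|\le K$. Let $\hat h$ be the maximising $h$. Reject independence if the maximum exceeds $|\mathcal H|^2l_n/\sqrt n$.
4. Estimate $Q$ by the method of moments on the last stretch (Appendix C.3).

### 3.2 Estimation of a separating function

We write $Z_n\gtrsim_P1$ when $1/Z_n=O_P(1)$.

**Theorem 5.** *Algorithm 1 depends only on $K,d,L,\eta$. Uniformly over i.i.d. laws with density at most $L$, it rejects independence with probability $o(1)$.*

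*Let $s,a>0$. Let $\theta\in\Sigma(L)$ be any sequence with $\zeta\to0$, $n\kappa\ge n^a$ and $n\ge(1+\eta)n^*$, where $n^*$ is computed with $\Omega=\Omega_s(\theta)$. Then the algorithm rejects independence with probability $1-o(1)$, and $\|\Pi_\theta\hat h\|\gtrsim_P1$.*

Since the sequence is arbitrary, the result is uniform over the classes of Section 2. Adaptation costs nothing, even in the constant.

### 3.3 Parametric part

**Theorem 6.** *Grant the assumptions of Theorem 5.*

*(a) If $K=2$ and $n(\pi_1\pi_2)^2\lambda^4\zeta^6\to\infty$, then*
$$\mathrm d(\hat Q,Q)=O_P\Big(\frac1{\sqrt n\,\lambda^2\zeta^3}+\frac1{\sqrt n\,\pi_1\pi_2|\lambda|\zeta^2}\Big).$$

*(b) Let $Q$ be fixed and invertible, and let $G/\zeta^2$ be fixed of rank $K-1$. Assume that no proper nonzero subspace of $\mathcal V$ is invariant under all $\Gamma_\ell$. If $n\zeta^6\to\infty$, then $\mathrm d(\hat Q,Q)=O_P((n\zeta^6)^{-1/2})$.*

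The rate in (a) is the minimax rate of Abraham et al. (2025), now attained down to the frontier. The invariance assumption in (b) is generic (Appendix C.3). Under it, all the populations become separable at the same sample size.

### 3.4 Nonparametric part

Let $K=2$ and $\psi=1$. Given a filter $W$ with $w_0=0$ and a number $m\in(0,1)$, define an estimator $\hat h_W$ as follows.

1. Use blocks with $\nu b\sim n$, and one stretch of length $\lfloor n/l_n\rfloor$.
2. Compute (6) with the scalar weights $J_{tt'}=\gamma_{t'-t}/\sqrt\kappa$ and with $\rho_0=1-m/2$.
3. Put $Z=W^{1/2}UW^{1/2}$, and let $\hat h_W$ be a leading unit left singular vector of $Z\hat\Gamma_1Z$.

**Theorem 7.** *Grant the assumptions of Theorem 4. Let $m\in(0,1)$ satisfy $\mathcal R(\tau m)\le1-m$, and let $\mu$ attain the minimum in (4) at $x=\tau m$. Take $w_j=(1-\sqrt{\mu_1+\mu_2|2\pi j/\Omega|^{2s}})_+$ for $j\neq0$. Then $\hat g=\zeta\sqrt m\,\hat h_W$ has maximum risk at most $\zeta^2(1-m+o(1))$. Consequently*
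$$\inf_{\hat g}\sup_{\theta\in\Theta(Q,G,1,\Omega)}\mathbb E_\theta\min_\pm\|\hat g\pm(f_1-f_2)\|^2=\zeta^2\big(1-m(\tau)+o(1)\big).$$

## 4. Conclusion and open questions

The frontier to the learning of a nonparametric HMM is the sharp threshold (2). It depends on the dynamics only through the autocovariance operators of the observations, and every lag contributes to it.

Several questions remain open.

- The exact risk is obtained only for two states and a uniform marginal, with an estimator that knows the class.
- The exponent of the running time grows as $\eta\to0$. A practical spectral method reaching $n^*$ would be valuable.
- We keep the mixing time bounded.
- For $K\ge3$, Theorem 2 excludes models in which pairs of observations are nearly independent while triples are not. These should have a different frontier.

## Appendix A. Sample splitting and useful lemmas

Constants $C$ do not depend on $n$ and may change from line to line.

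**Lemma 8.** *Let $\theta\in\Sigma(L)$.*

*(a) The maximal correlation between $(Y_i)_{i\le t}$ and $(Y_i)_{i\ge t+\ell}$ is at most $Ce^{-\ell/L}$. So is the total variation distance from their joint law to the product of their laws. In particular $\kappa\le C$.*

*(b) On a stretch of length $n'$, for $0<|\ell|\le K$ and deterministic operators $Z,Z'$ on a space of trigonometric polynomials,*
$$\mathbb E\|Z(\hat\Gamma_\ell-\Gamma_\ell)Z'\|_F\le C\|Z\|_F\|Z'\|_F/\sqrt{n'}.$$

*(c) We have $\sum_{\ell\ne0}\|\Gamma_\ell\|_F^2\le K\kappa$. For $\ell\ge1$, the operator $\Gamma_\ell=\Gamma_{-\ell}^\top$ is a linear combination of $\Gamma_1,\dots,\Gamma_K$ with coefficients bounded by $Ce^{-\ell/C}$.*

*Proof.* (a) Condition on $(X_t,X_{t+\ell})$ and use (1). The total variation distance is at most the Hilbert–Schmidt norm of $Q^\ell-\mathbf1\pi^\top$ on $L^2(\pi)$.

(b) The function $F(y)=\sum_je_j(y)Ze_j$ satisfies $\int\|F\|^2=\|Z\|_F^2$, and likewise for $Z'^\top$. Pairs of observations have density at most $L^2$. By (a), each of the three averages in $Z\hat\Gamma_\ell Z'$ has variance at most $C/n'$ times the second moment of a summand. Conclude by Cauchy–Schwarz.

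(c) The map $\mathcal T(X)=\sum_{\ell\neq0}\Gamma_\ell X\Gamma_\ell^\top$ has norm $\kappa$, and $\sum\|\Gamma_\ell\|_F^2=\langle\Pi_\theta,\mathcal T\Pi_\theta\rangle$. Next, $\Gamma_\ell$ is a fixed linear function of $Q_0^{\ell-1}$, where $Q_0=Q-\mathbf1\pi^\top$. Reduce $x^{\ell-1}$ modulo the characteristic polynomial of $Q_0$, whose roots have modulus at most $e^{-1/L}$. Newton's interpolation formula bounds the coefficients of the remainder by $C\ell^Ke^{-\ell/L}$. ∎

By (a), making all blocks and stretches independent changes their joint law by $o(1)$ in total variation. Our upper bounds concern probabilities and bounded losses, so we assume this independence when proving them.

**Lemma 9.** *(a) If $W$ is a filter and $f,f'$ act by multiplication, then $\operatorname{tr}(WfWf')\le\|f\|\|f'\|\operatorname{tr}W^2$.*

*(b) Let $W=W_{s,\Lambda}$ with $\Lambda^{2s}\sim(2\alpha+1)\Omega^{2s}\to\infty$. Locally uniformly in $s$,*
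$$\frac{\operatorname{tr}W^2}{\operatorname{tr}W}\to\frac{2\alpha}{2\alpha+1},\qquad\frac{(\operatorname{tr}W)^2}{\operatorname{tr}W^2}\sim\tau^*c_d\Omega^d,\qquad\sum_jw_j|2\pi j|^{2s}\sim\Omega^{2s}\operatorname{tr}W.$$

*Proof.* The kernel of $W$ is a function of $y-y'$ with squared norm $\operatorname{tr}W^2$, so (a) is Young's inequality. For (b), use Riemann sums in $z=|2\pi j/\Lambda|^d$, together with
$$\int_0^1(1-z^\alpha)\,dz=\frac\alpha{\alpha+1},\qquad\int_0^1(1-z^\alpha)^2dz=\frac{2\alpha^2}{(\alpha+1)(2\alpha+1)}.\qquad∎$$

For two states we write $u_k=\sigma\chi_kv$, where $\sigma=\sqrt{\pi_1\pi_2}\,\zeta$ and $\chi=(\sqrt{\pi_2/\pi_1},-\sqrt{\pi_1/\pi_2})$. With $\varrho=\chi_1+\chi_2$,

$$Q\chi=\lambda\chi,\qquad\chi_k^2=1+\varrho\chi_k,\qquad|\sigma\chi_k|\le\zeta,\qquad|\sigma\varrho|\le\zeta.\tag{7}$$

## Appendix B. Proofs for the lower bounds

### B.1 Proof of Theorem 2 and Corollary 3

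**The prior.** Fix a small $\varepsilon>0$. Put $\Omega'=(1-\varepsilon)\Omega$ and $W=W_{s,\Lambda}$, with $\Lambda^{2s}=(2\alpha+1)\Omega'^{2s}$. For independent $\xi_j$ uniform on $\{\pm1\}^K$, define the $\mathbb R^K$-valued functions
$$\tilde g=\sum_j\Big(\frac{w_j}{\operatorname{tr}W}\Big)^{1/2}\xi_je_j,\qquad\bar g=\tilde g-\int\psi\tilde g,\qquad g=\|\psi\|\Big(\int\psi^2\bar g\bar g^\top\Big)^{-1/2}\bar g.$$
With $A=G^{1/2}/\|\psi\|$, set $f_k=\psi\,(1+(Ag)_k)$. These functions integrate to one, have mixture $\psi$, and give the Gram matrix $G$.

We have $\int\psi\tilde g=o_P(1)$. For a bounded operator $S$, the variable $\langle\tilde g_k,S\tilde g_l\rangle$ has mean $\mathbf 1_{k=l}\operatorname{tr}(WS)/\operatorname{tr}W$ and variance at most $2\|S\|^2/\operatorname{tr}W$. With probability $1-o(1)$, the following therefore hold.

1. We have $g=(I+o(1))\bar g$. Take for $S$ the multiplication by $\psi^2$.
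2. The matrix $(\langle\psi\bar g_k,W\psi\bar g_l\rangle)$ has norm at most $(1+o(1))\|\psi\|^2\operatorname{tr}W^2/\operatorname{tr}W$. Take $S=\psi W\psi$ and use Lemma 9(a).
3. We have $\|g\|_\infty\le C\sqrt{\log\Omega}$. Use Hoeffding's inequality on a grid of $C\Lambda^d$ points, and Bernstein's inequality for trigonometric polynomials.
4. Every $h$ in the span of the $\psi g_k$ satisfies $|h|_s\le\Omega^s\|h\|$.

To check the last point, let $\hat\psi_i$ be the complex Fourier coefficients of $\psi$. By Lemma 9(b),
$$\mathbb E|\psi\tilde g_k|_s^2=\sum_{i,j}\frac{w_j}{\operatorname{tr}W}|\hat\psi_i|^2|2\pi(i+j)|^{2s}\le(1+o(1))\|\psi\|^2\Omega'^{2s}.$$
The terms with $|2\pi(i+j)|>2\Lambda$ contribute at most $4^s|\psi|_s^2=O(1)$. The remaining frequencies define a quadratic form with $\|S\|\le C\Lambda^{2s}$, which fluctuates by $o_P(\Omega^{2s})$. Centring changes the seminorm by $o_P(1)$. Together with point 1, this proves point 4.

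The prior is the law of $\theta$ conditioned on 1–4. Since $\zeta^2\log\Omega\to0$, it is supported on $\Theta(Q,G,\psi,\Omega)$.

**The second moment.** For $z\in[1,2]$, let $\mathcal L_{z,g}=\mathbb E_X\prod_t(1+z(Ag(Y_t))_{X_t})$. This is the likelihood ratio against $P_0$ when $A$ is replaced by $zA$. Let $g'$ be an independent copy of $g$, and put $O=\int\psi gg'^\top$. Then $\|O\|_F\le C$.

**Lemma 10.** *Uniformly over the support of the prior,*
$$\mathbb E_0[\mathcal L_{z,g}\mathcal L_{z,g'}]\le\exp\Big\{(1+o(1))\frac{nz^4\kappa}{2\|\psi\|^4}\|O\|_F^2\Big\}.$$

*Proof.* Let $X'$ be an independent copy of $X$ and $R=z^2AOA^\top$. The left side equals $\mathbb E\prod_t(1+R_{X_tX'_t})$.

View $R$ as a centred element of $L^2(\pi\otimes\pi)$, and also as a multiplication operator. It satisfies $\|R\|_\infty\le C\zeta^2\|O\|_F$. The $\ell$-step kernel of $(X,X')$ is the projection on constants plus $T^\ell$, for an operator $T$ with $\sum_{\ell\geq0}\|T^\ell\|\le C$.

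Expand the product over $t$, and then expand each kernel in this way. Each projection splits a term into two factors. We obtain a sum, over collections of disjoint time intervals, of products of weights. A singleton has weight zero. An interval $[t,t+j]$ has weight
$$a_j=\sum_{k\ge1}\ \sum_{\substack{\ell_1+\dots+\ell_k=j\\ \ell_i\geq1}}\langle R,T^{\ell_1}RT^{\ell_2}\cdots RT^{\ell_k}R\rangle .$$
At most one interval starts at each time, so the sum is at most $(1+\sum_j|a_j|)^n$.

*Terms with $k=1$.* Let $A_\ell=A^\top\operatorname{diag}(\pi)Q^\ell A=A_{-\ell}^\top$. In the orthonormal system $(\psi g_k/\|\psi\|)_k$, the operator $\Gamma_\ell$ has matrix $\|\psi\|^2A_\ell$. Hence $\|\sum_{\ell\neq0}A_\ell\otimes A_\ell\|=\kappa/\|\psi\|^4$.

By the singular value decomposition, $O=FF'^\top$ with $\|FF^\top\|_F=\|F'F'^\top\|_F=\|O\|_F$. Then
$$z^{-4}|\langle R,T^\ell R\rangle|=|\operatorname{tr}(O^\top A_\ell OA_\ell^\top)|\le\tfrac12\|F^\top A_\ell F\|_F^2+\tfrac12\|F'^\top A_\ell F'\|_F^2 .$$
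Moreover
$$2\sum_{\ell\ge1}\|F^\top A_\ell F\|_F^2=\Big\langle FF^\top,\sum_{\ell\ne0}A_\ell FF^\top A_\ell^\top\Big\rangle\le\frac{\kappa\|O\|_F^2}{\|\psi\|^4}.$$
So these terms contribute at most $z^4\kappa\|O\|_F^2/(2\|\psi\|^4)$ to $\sum_j|a_j|$.

*Terms with $k\ge2$.* Summing a geometric series bounds them by $C\|R\|_\infty\|TR\|\|T^*R\|$. This is at most $C\zeta^6\|O\|_F^2$, which suffices when $\zeta^6=o(\kappa)$. When $K=2$, we have $TR=T^*R=\lambda^2R$. The bound is then at most $C\zeta^2\langle R,TR\rangle$, which is negligible compared with the terms $k=1$. ∎

Fix $g$ in the support of the prior, and put $\tilde O=\int\psi\bar g\tilde g'^\top$. By point 1, $\|O\|_F\le(1+o(1))\|\tilde O\|_F$.

Let $\|F\|_F=1$. Before $g'$ is conditioned, $\langle F,\tilde O\rangle$ is a Rademacher sum. By point 2 and Lemma 9(b), its variance is at most $(1+o(1))\varsigma^2$, where $\varsigma^2=\|\psi\|^2/(\tau^*c_d\Omega'^d)$. Conditioning at most doubles probabilities. Hoeffding's inequality and a finite net of matrices $F$ give
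$$\mathbb P(\|O\|_F\ge y)\le C_\varepsilon\exp\{-(1-\varepsilon)y^2/(2\varsigma^2)\}\qquad(y>0).$$

By assumption, $n\kappa\varsigma^2/\|\psi\|^4\le(1-\eta)(1-\varepsilon)^{-d}$. Thus, for small $\varepsilon$ and $1\le z\le1+\varepsilon$,

$$\mathbb E_{g,g'}\big(\mathbb E_0[\mathcal L_{z,g}\mathcal L_{z,g'}]\big)^{1+\varepsilon}\le C.\tag{8}$$

**Proof of (a).** Let $\mathcal L_z=\mathbb E_g\mathcal L_{z,g}$. By (8), $\mathbb E_0\mathcal L_z^2\le C$. At $z=1$ this is the $\chi^2$ bound.

For the other bound we use reverse hypercontractivity (Mossel et al., 2013, Corollary 1.11). On a product space, let $T_r$ keep each coordinate with probability $r\in(0,1)$ and resample it otherwise. Then every positive $F$ satisfies
$$\mathbb E\log T_rF\ge\frac1{1-r}\log\mathbb EF^{1-r}.$$
The result is stated for finite spaces. It extends to positive continuous $F$ on the torus by discretisation.

Take $z=1+\varepsilon$ and $r=1/z$. Then $\mathcal L_1=T_r\mathcal L_z$. Since $\mathbb E_0\mathcal L_z=1$ and $\mathbb E_0\mathcal L_z^2\le C$, Hölder's inequality bounds $\mathbb E_0\mathcal L_z^{1-r}$ away from zero. Hence $\mathrm{KL}(P_0\|\bar P)=-\mathbb E_0\log\mathcal L_1\le C$.

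**Proof of (b).** By Cauchy–Schwarz,
$$\big(\mathbb E\|\Pi_\theta\hat h\|^2\big)^2\le\mathbb E_0\big\|\mathbb E_g[\mathcal L_{1,g}\Pi_\theta]\big\|_F^2=\mathbb E_{g,g'}\big[\operatorname{tr}(\Pi_\theta\Pi_{\theta'})\,\mathbb E_0[\mathcal L_{1,g}\mathcal L_{1,g'}]\big].$$
The trace is at most $K$. It tends to zero in probability, because $\mathbb E\langle h,\tilde g'_k\rangle^2\le\|h\|^2/\operatorname{tr}W$ for every fixed $h$. Conclude by (8) and Hölder's inequality. ∎

**Proof of Corollary 3.** By (a), the two marginal laws are mutually contiguous. The events that $\hat Q$ is at distance less than $\frac12\mathrm d(Q,Q')$ from $Q$, and from $Q'$, are disjoint. So their probabilities under the respective laws cannot both tend to one along a subsequence. ∎

### B.2 Proof of Theorem 4

This proof uses Proposition 13, which is proved independently in Appendix C.4.

**Positivity of $m$.** Let $c^*$ be the probability density on $[0,\infty)$ proportional to $(1-z^\alpha/(2\alpha+1))_+$. It satisfies $\int z^\alpha c^*=1$ and $\int c^{*2}=1/\tau^*$.

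Suppose $m$ belongs to the set in (5), with minimiser $\mu$. Use $1-y<2(1-\sqrt y)$ for $y<1$, and Cauchy–Schwarz:
$$2\sqrt{E(\mu)/\tau}\le m+\frac{E(\mu)}{\tau m}\le1-\mu_1-\mu_2=\int c^*(1-\mu_1-\mu_2z^\alpha)<2\sqrt{E(\mu)/\tau^*}.$$
So $\tau>\tau^*$.

Conversely, take $\mu=(1-y,\,y/(2\alpha+1))$ and $m=y\alpha/(2\alpha+1)$. Then $1-\mu_1-\mu_2=2m$, and $E(\mu)\sim\tau^*m^2$ as $y\to0$. So $m(\tau)>0$ when $\tau>\tau^*$.

**The prior.** For $y\ge0$ we have $\sup_{c\ge0}\{c/(1+xc)-yc\}=(1-\sqrt y)_+^2/x$. Lagrange duality, with Slater point $c=0$, therefore gives
$$\mathcal R(x)=\sup\Big\{\int\frac c{1+xc}\ :\ \int c\le1,\ \int z^\alpha c\le1\Big\}.$$
The supremum is over nonnegative step functions with compact support.

Fix $m'\in(m(\tau),1)$. There is such a $c$ with $\int c/(1+\tau m'c)>1-m'$. By shrinking $c$ slightly and adding mass near zero, we can arrange that $\int c=1$ and $\int z^\alpha c<1$.

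Let $m_c(x)$ be the largest solution in $[0,1]$ of

$$1-m=\int\frac c{1+xmc}.\tag{9}$$

A positive solution satisfies $\int xc^2/(1+xmc)=1$. Hence $m_c$ is continuous, vanishes for $x\le1/\int c^2$, is smooth beyond that point, and tends to $1$. Also $m_c(\tau)<m'$. Differentiating in $x$ and using (9) shows that

$$\frac14\int_0^x(1-m_c^2)=\frac x4(1-m_c(x))^2+\frac12\int\log(1+xm_c(x)c).\tag{10}$$

Put $M=c_d\Omega^d$ and $z_j=|2\pi j/\Omega|^d$. For $j\ne0$, let $g$ have independent coefficients of law $\mathcal N(0,c(z_j)/M)$. Condition on the following event, which has probability $1-o(1)$:

- the energy of $g$ on each step of $c$ is within $o(1)$ of its mean;
- $|g|_s\le\Omega^s\|g\|$;
- $\|g\|_\infty\le C\sqrt{\log\Omega}$.

Take $v=g/\|g\|$ and $f_k=1+\sigma\chi_kv$.

Now allow $n_x=\lfloor xM/\kappa\rfloor$ observations. Let $\mathcal E_n(x)$ be the Bayes risk for $v\otimes v$ in squared Hilbert–Schmidt norm. Let $I_n(x)$ be the mutual information between $v$ and the observations.

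**Lemma 11.** *For fixed $x$, $\ I_n(x)\le\frac M4\int_0^x\mathcal E_n+o(M)$.*

*Proof.* Given $v$ and the past, $Y_t$ has density $p_t=1+\sigma a_tv$, where $a_t=\mathbb E[\chi_{X_t}\mid v,Y_1,\dots,Y_{t-1}]$. Bayes' formula and (7) give $a_1=0$ and
$$a_{t+1}=\lambda\,\frac{a_t(1+\sigma\varrho v(Y_t))+\sigma v(Y_t)}{1+\sigma a_tv(Y_t)}.$$
Since $\zeta\|v\|_\infty\to0$, this differs from $\lambda(a_t+\sigma v(Y_t))$ by at most $o(1)|\lambda|(|a_t|+\sigma|v(Y_t)|)$.

We have $|\lambda|\le e^{-1/L}$ and $\mathbb Ev(Y_t)^2=1$. Iterating, $a_t$ is $O(\sigma|\lambda|)$ in $L^2$, and it is within $o(\sigma|\lambda|)$ of $\sigma\sum_{\ell<t}\lambda^\ell v(Y_{t-\ell})$. Put $l=l_n^2$. Uniformly in $t>2l$,
$$\mathbb E\Big\|p_t-1-\sum_{\ell=1}^l\gamma_\ell v(Y_{t-\ell})v\Big\|^2=o(\kappa).$$

Let $\hat P=\mathbb E[v\otimes v\mid Y_1,\dots,Y_{t-2l}]$ and $\hat p_t=1+\sum_{\ell=1}^l\gamma_\ell\hat P(Y_{t-\ell},\cdot)$. For $t\le2l$, take $\hat p_t=1$. Both $p_t$ and $\hat p_t$ are densities tending uniformly to $1$. By the chain rule,
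$$I_n(x)\le\sum_{t\le n_x}\mathbb E\,\mathrm{KL}(p_t\|\hat p_t)\le\big(\tfrac12+o(1)\big)\sum_{t\le n_x}\mathbb E\|p_t-\hat p_t\|^2.$$
The terms with $t\le2l$ contribute $O(l\kappa)=o(M)$.

For the others, put $\Delta=v\otimes v-\hat P$. By Lemma 8(a), we may treat $(Y_{t-l},\dots,Y_{t-1})$ as independent of $\Delta$ given $v$, at a cost $O(\kappa e^{-l/L}\log^2\Omega)=o(\kappa)$. Then
$$\mathbb E\Big\|\sum_{\ell=1}^l\gamma_\ell\Delta(Y_{t-\ell},\cdot)\Big\|^2=\sum_{\ell=1}^l\gamma_\ell^2\,\mathbb E\|\Delta\|_F^2+\sum_{\ell\ne\ell'}\gamma_\ell\gamma_{\ell'}\gamma_{\ell-\ell'}\mathbb E\|\Delta v\|^2\le\frac\kappa2\mathbb E\|\Delta\|_F^2+C\kappa^{3/2}.$$
Summing over $t$ gives the claim. ∎

**An upper bound on the risk.** Fix $x$ with $m=m_c(x)>0$, and take $w_j=xmc(z_j)/(1+xmc(z_j))$ for $j\neq0$. On the support of the prior,
$$\|v-Wv\|^2+\frac{\operatorname{tr}W^2}{n_x\kappa m}\to\int\frac c{1+xmc}=1-m .$$
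Proposition 13 gives $\mathbb E|\langle\hat h_W,v\rangle|\ge\sqrt m-o(1)$. Using the estimator $m\,\hat h_W\otimes\hat h_W$, we obtain

$$\limsup_n\mathcal E_n(x)\le1-m_c(x)^2.\tag{11}$$

This also holds, trivially, when $m_c(x)=0$.

**A lower bound on the information.** Let $S=\{c>0\}$, of Lebesgue measure $|S|$. Let $\hat g=\pm\sqrt m\,\hat h_W$, with the better of the two signs. Then
$$\mathbb E\|g-\hat g\|^2\le1-m+o(1)\le|S|/(xm)+o(1).$$

The vector $g$ has dimension $(|S|+o(1))M$. The conditioning changes its differential entropy $\mathrm h(g)$ by $o(M)$. The sign carries information at most $\log2$, and Gaussian laws maximise entropy for a given second moment. Therefore
$$I_n(x)\ge\mathrm h(g)-\mathrm h(g-\hat g)-\log2\ge\frac M2\int_S\log(xmc)-o(M).$$

**Conclusion.** The functions $\mathcal E_n$ are nonincreasing. Let $\mathcal E$ be a subsequential pointwise limit. Lemma 11, (10) and the last display give
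$$\frac14\int_0^x(1-m_c^2-\mathcal E)\le\frac{|S|^2}{4xm_c(x)^2}+\frac12\int_S\log\Big(1+\frac1{xm_c(x)c}\Big).$$
The right side vanishes as $x\to\infty$. The integrand on the left is nonnegative by (11), so it is zero almost everywhere. By monotonicity and the continuity of $m_c$, $\mathcal E_n\to1-m_c^2$ locally uniformly on $(0,\infty)$.

Finally, let $\hat g$ be any estimator based on $n$ observations. Let $\hat h$ be its direction and $q=\mathbb E\langle\hat h,v\rangle^2$. The estimator $q\,\hat h\otimes\hat h$ has risk $1-q^2$, so $q\le m'+o(1)$. The Bayes risk of $\hat g$ is at least $\zeta^2(1-q)$. Let $m'\downarrow m(\tau)$. ∎

## Appendix C. Proofs for the upper bounds

### C.1 The second moment of $U$

Consider (6) with a filter $W$ and with $p\times p$ weights $J_{tt'}=J_{t't}^\top$, where $p\le K$ and $\max_t\sum_{t'}\|J_{tt'}\|\le C$. Assume that $\sum J_{tt'}=0$ or $W\psi=0$. Then
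$$B:=\mathbb EH_i=\sum_{t\ne t'}J_{tt'}\otimes W^{1/2}\Gamma_{t'-t}W^{1/2},\qquad\mathbb EU=B^N.$$
Let $\beta=\|B\|$, and let $x$ be a unit eigenvector of $B$ with eigenvalue $\pm\beta$.

**Proposition 12.** *Let $\omega\ge\max(b,\|\sum J_{tt'}\otimes J_{tt'}\|)$ and $V\ge\max_k\|f_k\|^2\operatorname{tr}W^2$. Assume $\operatorname{tr}W\le CV$, $\ n^a/C\le V\le Cn$, and*
$$\rho:=\frac{V\omega}{(\nu-N)\beta^2}\le\rho_0<1.$$
*Then:*

*(i) $\langle x,Ux\rangle/\beta^N\to1$ in $L^2$;*

*(ii) $\mathbb E\|U\|_F^2\le C\beta^{2N}$;*

*(iii) if moreover $p=1$, $\psi=1$, $w_0=0$, $B=\beta xx^\top$ and $\zeta\to0$, then*
$$\mathbb E\|W^{1/2}Ux\|^2\le\beta^{2N}\Big(\frac{\langle x,Wx\rangle}{1-\rho}+o(1)\Big).$$

*Proof.* Let $a_k$ and $S_k$ be the means of $\phi(Y)$ and $\phi(Y)\phi(Y)^\top$ under $f_k$. By (1) and Lemma 9(a),

$$\|a_k\|^2\le L,\qquad\|S_k\|\le L,\qquad\operatorname{tr}S_k\le CV,\qquad0\le\operatorname{tr}(S_kS_l)\le V.\tag{12}$$

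*Step 1: patterns.* Each of the three second moments is a sum over two *walks* $\mathbf i,\mathbf i'$. At each of their two ends, the walks are either both contracted with $x$, or contracted with each other by a *closing bond*. There are $0$, $2$ and $1$ closing bonds in (i), (ii) and (iii) respectively. In (iii), the closing bond carries the operator $W$.

Match position $r$ of the first walk with position $r'$ of the second when $i_r=i'_{r'}$. Since $N!/N^N\geq e^{-N}$, we have $\mathbb E\,\xi(\mathbf i)\xi(\mathbf i')\le1+1/l_n$. So a given matching with $k$ pairs has total weight at most
$$(1+1/l_n)\,(\nu)_{2N-k}/(\nu)_N^2\le(1+1/l_n)(\nu-N)^{-k}.$$

Each summand of $H_i$ has a left *leg* $\phi(Y_{i,t})$ and a right leg $\phi(Y_{i,t'})$. At a matched pair, split $H_i\otimes H_i$ into seven parts, according to the coincidences between the two pairs of time indices:

- *parallel*: the two pairs are equal;
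- *antiparallel*: one is the reverse of the other;
- *partial*: they share exactly one index (four types);
- *disjoint*: they share none.

A *pattern* is a matching together with a type for each pair.

A *ladder* is a maximal run of parallel pairs $(r,r'),(r+1,r'+1),\dots$, or of antiparallel pairs $(r,r'),(r+1,r'-1),\dots$. A *link* is a ladder, a partial pair or a disjoint pair. A *free segment* is a maximal interval of unmatched positions in one walk.

Links and free segments are the *pieces* of the pattern. They use distinct blocks, so they are independent. There are at most $(7N^3)^q$ patterns with $q$ links, and each has at most $3q+2$ pieces.

*Step 2: the mean of a piece.* Condition on the hidden states. A leg whose time index is not shared averages to some $a_k$. Two legs with the same time index average to some $S_k$.

The mean of a piece is therefore a sum of elementary terms. Each term is a coefficient tensor on the copies of $\mathbb R^p$, multiplied by *nodes* attached to the outer legs. A node is either a bounded vector on one leg, or a matrix $S_k$ joining a leg of the first walk to a leg of the second. The *mass* of the piece is the sum of the norms of the coefficient tensors.

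- A free segment of length $r$ has mean $B^r$, which acts on $\mathbb R^p\otimes W^{1/2}\mathcal V$. Expanding in an orthonormal basis of $W^{1/2}\mathcal V$ gives mass at most $C\beta^r$.
- A ladder of length $r$ has one matrix node at each end, and contains $r-1$ factors $\operatorname{tr}(S_kS_l)$. Its mass is at most $V^{r-1}\sum\|J_{t_1t_1'}\cdots J_{t_rt_r'}\|_F^2\le pV^{r-1}\omega^r$. Indeed, the sum is the trace of the $r$-th iterate of $X\mapsto\sum J_{tt'}XJ_{tt'}^\top$ applied to $I$.
- A partial pair has one matrix node, two vector nodes and mass at most $Cb\le C\omega$.
- A disjoint pair has four vector nodes and mass at most $Cb\omega$.

Consecutive pieces of a walk are joined by *inner bonds*. The bonds connect the nodes, and the components of $x$, into paths and cycles. By (12), a path with $j$ nodes contributes at most $C^j$, and a cycle with $j$ nodes at most $C^jV$. Contracting the coefficient tensors costs at most a factor $p$ per bond.

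Consider a pattern with $q\ge1$ links, of which $q_0$ are disjoint pairs, with $k$ matched pairs and with $c$ cycles. Its contribution is at most, in absolute value,

$$\beta^{2N}\,C^q\,b^{q_0}\,\rho^k\,V^{c-q}.\tag{13}$$

*Step 3: counting cycles.* A cycle without a closing bond alternates between inner bonds of the two walks, so it has an even number of nodes. If it has two, they cannot both be ends of ladders. Those ladders would have the same type and would continue each other, contradicting maximality.

Give weight $1/2$ to each end of a ladder, and weight $1$ to the matrix node of a partial pair. The total weight is at most $q$. Every cycle without a closing bond has weight at least $3/2$. Hence

$$c\le\tfrac23q+\#\{\text{closing bonds}\}.\tag{14}$$

Next, suppose one of the walks has $F$ free segments. It has $q+F+1$ bonds, counting those at its two ends. Exactly $2F$ of them touch a free segment, and these lie on paths. Every cycle uses one of the others. Hence

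$$c\le q+1-F.\tag{15}$$

*Step 4: summation.* The patterns with $q\ge1$ fall into three groups.

(A) Suppose $c\le q-1$. By (14), $q-c\ge\max(1,q/3-2)\ge q/9$. The total contribution is at most $\beta^{2N}\sum_{q\ge1}(CN^3bV^{-1/9})^q=o(\beta^{2N})$.

(B) Suppose $c\ge q$ and $k=N$. Then $q\le6$ and $c\le q+1$. The total is at most $\beta^{2N}(CN^3b)^6V\rho_0^N=o(\beta^{2N})$.

(C) Suppose $c\ge q$ and $k<N$. Then $q\le6$. By (15), $c=q$ and each walk has exactly one free segment. Moreover, the $q$ bonds of a walk which do not touch that segment lie on $q$ distinct cycles. This excludes disjoint pairs. The pattern is determined by the lengths and types of the links and the order of the pieces, so there are at most $Ck^5$ patterns for each $k$. The total is at most $C\beta^{2N}\sum_kk^5\rho_0^k$.

In (ii), the empty pattern contributes at most $2\|B^N\|_F^2\le C\beta^{2N}$. This proves (ii).

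In (i), only group (A) occurs, by (14). The empty pattern contributes at most $(1+o(1))\beta^{2N}$. Since $\mathbb E\langle x,Ux\rangle=\beta^N$, this proves (i).

In (iii), $\|a_k\|\le\zeta$. So the patterns of group (C) which contain a partial pair contribute $O(\zeta^2\beta^{2N})$ in total.

Consider the other patterns of group (C). Each cycle uses exactly one bond of each walk, with the closing bond counted in both. An inner bond between two ladders would therefore lie on a two-node cycle, which is impossible. So the pattern is a single parallel ladder at the closed end.

Here $\sum_k\pi_kS_k=W$, and so $\operatorname{tr}(WS_k)\le V$. If the ladder has length $r$, it contributes at most
$$(1+o(1))(\nu-N)^{-r}(\omega V)^r\langle x,Wx\rangle\beta^{2N-2r}.$$
Summing over $r\ge0$, where $r=0$ is the empty pattern, proves (iii). ∎

### C.2 Proof of Theorem 5

We have $|\mathcal H|\le l_n^C$. By Lemma 8(b), the expected maximal error in step 3, given $\mathcal H$, is at most $C|\mathcal H|^2/\sqrt n$. This proves the claim for i.i.d. data. Under the alternative, this error and the rejection threshold are both $o_P(\sqrt\kappa)$.

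**A good filter.** Define $\bar\Omega\ge\Omega_s(\theta)$ by $n\kappa=(1+\eta)\tau^*c_d\bar\Omega^d\|\psi\|^2$. The set $\mathcal W$ contains a filter $W=W_{s',\Lambda}$ with $s'\le s$, $s'\to s$ and $\Lambda\sim(2\alpha+1)^{1/(2s)}\bar\Omega$.

By Jensen's inequality, $|g|_{s'}\le\bar\Omega^{s'}\|g\|$ on $\mathcal V$. Therefore

$$\langle g,Wg\rangle\ge\bar w\|g\|^2\quad(g\in\mathcal V),\qquad\bar w=1-(\bar\Omega/\Lambda)^{2s'}\to\frac{2\alpha}{2\alpha+1}.\tag{16}$$

Lemma 9(b) gives $\operatorname{tr}W^2\sim\bar w^2\tau^*c_d\bar\Omega^d$, and $\|f_k\|\le\|\psi\|+\zeta$. So $V=n\bar w^2\kappa/(1+\eta/2)$ meets the requirements of Proposition 12.

**Good lag weights.** Let $\Gamma'_\ell=W^{1/2}\Gamma_\ell W^{1/2}$ and $\kappa'=\|\sum\Gamma'_\ell\otimes\Gamma'_\ell\|$. By (16), $\kappa'\ge\bar w^2\kappa$.

Let $J^*_\ell$ be the matrix of $\Gamma'_\ell/\sqrt{\kappa'}$ in an orthonormal basis of $W^{1/2}\mathcal V$, padded with zeros. Then
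$$\Big\|\sum J^*_\ell\otimes J^*_\ell\Big\|=1,\qquad\Big\|\sum J_\ell^*\otimes\Gamma'_\ell\Big\|=\sqrt{\kappa'}.$$

Lemma 8(c) applies equally to the $\Gamma'_\ell$. It gives $\|J^*_\ell\|\le Ce^{-|\ell|/C}$ with $C=C(K,L)$. The families satisfying this bound and $J_{-\ell}=J_\ell^\top$ form a compact set for the norm $\sum_\ell\|J_\ell\|$. We define $\mathcal J$ as a sufficiently fine finite net of this set, made of finitely supported families.

Since $\bar J=O(1/b)$, for large $n$ some $J\in\mathcal J$ allows $\omega=(1+\varepsilon)b$ and gives $\beta\ge(1-\varepsilon)b\sqrt{\kappa'}$. For small $\varepsilon$,
$$\rho\le\frac{1+\varepsilon}{(1-\varepsilon)^3(1+\eta/2)}+o(1)\le\rho_0 .$$

**Analysis of step 1.** Fix a large $T$. By Proposition 12, with probability at least $1-C/T^2-o(1)$, we have $\langle x,Ux\rangle\ge\beta^N/2$ and $\|U\|_F\le T\beta^N$.

At most $16T^2$ eigenvalues of $U$ then exceed $\beta^N/4$ in absolute value. They contribute at least $\beta^N/4$ to $\langle x,Ux\rangle$. So one retained eigenvector $z$ satisfies $\langle z,x\rangle^2\ge1/(64T^3)$.

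By Lemma 8(c),
$$\beta|\langle z,x\rangle|\le\|Bz\|\le Cb\max_k\max_{0<|\ell|\le K}\|\Gamma_\ell W^{1/2}z_k\|.$$
Write $\bar\Gamma_\ell=\Gamma_\ell/\sqrt\kappa$, so that $\|\bar\Gamma_\ell\|\le\sqrt K$. We have shown that, after step 1, the list contains a function $h_0$ with

$$\max_{0<|\ell|\le K}\|\bar\Gamma_\ell h_0\|\gtrsim_P1.\tag{17}$$

**Analysis of step 2.** Fix $\delta>0$. Taking $\Lambda/\bar\Omega$ large in (16) gives a filter $W'\in\mathcal W$ with $\|\Pi_\theta-\Pi_\theta W'\Pi_\theta\|\le\delta$ and $\|W'\|_F^2\le C_\delta n\kappa$.

For a word $\ell_1,\dots,\ell_r$ with $r\le K$, put $g_0=h_0$ and $g_i=\kappa^{-1/2}W'\hat\Gamma_{\ell_i}g_{i-1}$, using the $i$-th stretch. Once normalised, $g_r$ belongs to $\mathcal H$.

Apply Lemma 8(b) conditionally on $g_{i-1}$, first with $Z=W'$ and then with $Z=\Pi_\theta W'$. By induction,

$$\|g_r\|=O_P(1),\qquad\|\Pi_\theta g_r-\bar\Gamma_{\ell_r}\cdots\bar\Gamma_{\ell_1}\Pi_\theta h_0\|\le C\delta+o_P(1),\tag{18}$$

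where $C$ does not depend on $\delta$.

**Analysis of step 3.** By (18), $\langle g_1,\bar\Gamma_{\ell_1}h_0\rangle\ge\|\bar\Gamma_{\ell_1}h_0\|^2-C\delta-o_P(1)$. Given a probability tolerance, choose $\delta$ small according to (17). This shows that
$$\max_{h,h',\ell}|\langle h,\bar\Gamma_\ell h'\rangle|\gtrsim_P1.$$
The test therefore rejects with probability $1-o(1)$. The empirical maximiser satisfies $\sqrt K\|\Pi_\theta\hat h\|\ge|\langle\hat h,\bar\Gamma_\ell h'\rangle|\gtrsim_P1$. ∎

### C.3 Proof of Theorem 6

By (1) and Lemma 8(a), the last stretch estimates the joint moments $\mathbb E[h_1(Y_1)h_2(Y_2)h_3(Y_3)]$ of unit functions with error $O_P(n^{-1/2})$.

**Proof of (a).** We use the moments of Abraham et al. (2025). Label the states so that $I=\langle\hat h,v\rangle>0$. By Theorem 5, $I\gtrsim_P1$.

The centred moments of $\hat h(Y_t)$ at times $(1,2)$, $(1,3)$ and $(1,2,3)$ are
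$$m_1=\lambda\sigma^2I^2,\qquad m_2=\lambda^2\sigma^2I^2,\qquad m_3=\lambda^2\sigma^3I^3\varrho.$$
Hence
$$\lambda=\frac{m_2}{m_1},\quad\varrho=\frac{m_3}{|m_1|\sqrt{m_2}},\quad\pi_2-\pi_1=\frac\varrho{\sqrt{4+\varrho^2}},\quad Q=\lambda\,\mathrm{Id}+(1-\lambda)\mathbf1\pi^\top .$$
Define $\hat Q$ by inserting empirical moments.

Since $\sqrt n\,m_2\to\infty$ in probability, $\hat\lambda-\lambda=O_P(n^{-1/2}|\lambda|^{-1}\sigma^{-2})$. Using $|\sigma\varrho|\le\zeta$, we also get $\hat\varrho-\varrho=O_P(n^{-1/2}\lambda^{-2}\sigma^{-3})$.

We have $4+\varrho^2=1/(\pi_1\pi_2)$, so the last error is $o_P(\sqrt{4+\varrho^2})$ by assumption. On that scale, the map $\varrho\mapsto\varrho/\sqrt{4+\varrho^2}$ has derivative $O((\pi_1\pi_2)^{3/2})$. Thus $\hat\pi-\pi=O_P(n^{-1/2}\lambda^{-2}\zeta^{-3})$.

**Proof of (b).** Let $p=K-1$. Write $u_k=\zeta\sum_iA_{ki}v_i$, with $(v_i)$ an orthonormal basis of $\mathcal V$ and $A$ a fixed $K\times p$ matrix. In this basis, $\Gamma_\ell/\zeta^2$ is the fixed matrix $A_\ell=A^\top\operatorname{diag}(\pi)Q^\ell A$ for $\ell\geq1$. The columns of $A$ span $\pi^\perp$, which $Q$ maps onto itself. So $A_1$ is invertible.

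By the invariance assumption and Lemma 8(c), the words of length less than $p$ in the $\bar\Gamma_\ell$, $0<|\ell|\le K$, map any unit vector of $\mathcal V$ to a spanning set. By compactness, some $p$ of these images have determinant bounded away from zero.

Combine this with (17) and (18). The list contains $\mathbf h=(h_1,\dots,h_p)$ such that $O=(\langle h_i,v_j\rangle)$ satisfies $|\det O|\gtrsim_P1$.

On the stretch of step 3, select $\mathbf h\in\mathcal H^p$ to maximise $|\det\hat C|$, where $\hat C=(\langle h_i,\hat\Gamma_1h_j\rangle)$. Uniformly over the list, $\hat C=\zeta^2(OA_1O^\top+o_P(1))$. So the selected tuple also satisfies $|\det O|\gtrsim_P1$.

Let $\bar{\mathbf h}$ be its empirical mean on the same stretch, and put $g=(1,(\mathbf h-\bar{\mathbf h})/\|\hat C\|^{1/2})$. Let $F$ be the $K\times K$ matrix with rows $\int gf_k$. Since the matrix $(\mathbf 1,A)$ is invertible, $F$ and $F^{-1}$ are $O_P(1)$.

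We finish with the spectral method of Anandkumar et al. (2012). With $D=\operatorname{diag}(\pi)$,
$$P_\ell:=\mathbb E\,g(Y_1)g(Y_{1+\ell})^\top=F^\top DQ^\ell F,$$
$$P(z):=\mathbb E\,\langle z,g(Y_2)\rangle g(Y_1)g(Y_3)^\top=F^\top DQ\operatorname{diag}(Fz)QF.$$
The last stretch estimates these matrices with error $O_P(r_n)$, where $r_n=(n\zeta^6)^{-1/2}\to0$. Moreover
$$P_2^{-1}P(z)=(QF)^{-1}\operatorname{diag}(Fz)\,QF.$$

Draw $z$ standard Gaussian. The eigenvalue gaps of this matrix are then $\gtrsim_P1$, so its eigenprojections $E_k$ are estimated with error $O_P(r_n)$, up to relabelling. The identity $(Fz')_k=\operatorname{tr}(E_kP_2^{-1}P(z'))$ gives $F$ at the same rate. Normalising the rows of $F^{-\top}P_1F^{-1}=DQ$ gives $Q$. ∎

*Genericity.* A proper nonzero invariant subspace exists exactly when a non-scalar symmetric matrix commutes with $A_1,\dots,A_K$. This is an algebraic condition on $(Q,A)$, so it suffices to give one example where it fails. Take $Q$ symmetric and positive, with distinct nonzero eigenvalues. Then $A_\ell=\sum_i\lambda_i^\ell b_ib_i^\top$ for a basis $(b_i)$ which can be chosen freely. If no two $b_i$ are orthogonal, every nonzero invariant subspace contains all of them.

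### C.4 Proof of Theorem 7

**Proposition 13.** *Let $\theta\in\Sigma(L)$ be a sequence with $K=2$, $\psi=1$, $\zeta\to0$ and $n\kappa\ge n^a/C$. Fix $m\in(0,1)$. Let $W$ be a filter with $w_0=0$ and $\operatorname{tr}W\asymp\operatorname{tr}W^2\asymp n\kappa$. If*

$$\|v-Wv\|^2+\frac{\operatorname{tr}W^2}{n\kappa m}\le1-m+o(1),\tag{19}$$

*then $\mathbb E_\theta|\langle\hat h_W,v\rangle|\ge\sqrt m-o(1)$.*

*Proof.* Let $\bar w=\langle v,Wv\rangle$. By (3), $B=\beta xx^\top$, with $x=W^{1/2}v/\sqrt{\bar w}$ and $\beta\sim b\bar w\sqrt\kappa$. Take $\omega=b$ and $V=(1+\zeta)^2\operatorname{tr}W^2$, so that $\rho\sim V/(n\kappa\bar w^2)$.

Expanding (19) gives $2\bar w\ge m-o(1)$ and
$$m\|Wv\|^2+\frac V{n\kappa}\le2m\bar w-m^2+o(1)\le\bar w^2+o(1).$$
Therefore $1-\rho\ge m\|Wv\|^2/\bar w^2-o(1)\ge m-o(1)$, and Proposition 12 applies.

Divide $Z$ by $\bar w\beta^N$, which does not change $\hat h_W$. The proposition gives
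$$\langle v,Zv\rangle\xrightarrow{P}1,\qquad\|Z\|_F=O_P(1),\qquad\mathbb E\|Zv\|^2\le\frac{\|Wv\|^2}{\bar w^2(1-\rho)}+o(1)\le\frac1m+o(1).$$

Since $\gamma_1^2\asymp\kappa$ and $n\kappa/l_n\to\infty$, Lemma 8(b) yields $Z\hat\Gamma_1Z/\gamma_1=Zv\otimes Zv+o_P(1)$. Hence
$$|\langle\hat h_W,v\rangle|\ge\max(1,\|Zv\|^2)^{-1/2}-o_P(1).$$
As $\|Zv\|\ge1-o_P(1)$, we have $\mathbb E\max(1,\|Zv\|^2)\le1/m+o(1)$. Jensen's inequality concludes the proof. ∎

For the filter of Theorem 7, $(1-w_j)^2\le\mu_1+\mu_2|2\pi j/\Omega|^{2s}$ for $j\neq0$. So $\|v-Wv\|^2\le\mu_1+\mu_2$ on the whole class. Also $\operatorname{tr}W^2\sim c_d\Omega^dE(\mu)$. Thus (19) holds along every sequence in the class, and
$$\zeta^{-2}\,\mathbb E_\theta\min_\pm\|\hat g\pm(f_1-f_2)\|^2=1+m-2\sqrt m\,\mathbb E_\theta|\langle\hat h_W,v\rangle|\le1-m+o(1).$$

Let $m$ approach $m(\tau)$, or take $\hat g=0$ if $m(\tau)=0$. Theorem 4 gives the matching lower bound. ∎
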